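\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sdet}{\mathop{\mathrm{Sdet}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\begin{document}

\title{Field-Dependent BRST-antiBRST Transformations with an Open Algebra
of Generators: Exact Jacobian and Group Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Sp(2)-covariant Lagrangian quantization the BRST-antiBRST generators
anticommute on the fields but not on the antifields. We calculate the
Jacobian of a finite BRST-antiBRST transformation whose parameters are
arbitrary functionals of all the variables, antifields included. This
extends the result of Moshin and Reshetnyak [arXiv:1406.5086] and corrects
the formula later given for the same case [arXiv:1506.04660]. The Jacobian
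of the inverse transformation is a polynomial in the parameters and their
variations, so the compensation equation becomes quadratic. We then solve
the problem of group properties posed in [arXiv:1406.5086]. The
transformations are not closed under composition. We determine the group
they generate and the Jacobian of each of its elements. Closure cannot be
restored by redefining the generators on the antifields. In non-Abelian
Yang--Mills theory the two generators produce an infinite-dimensional Lie
superalgebra, which for $SU(n)$ is free up to degree $2n-3$. Finally, we
show that the transfer of a symmetry breaking term from one gauge to
another depends on the path taken, and calculate its holonomy.
\end{abstract}

\section{Introduction}

Finite field-dependent BRST-antiBRST transformations were introduced by
Moshin and Reshetnyak \cite{MR1,MR2} within the Sp(2)-covariant Lagrangian
quantization \cite{BLT1,BLT2}. They are quadratic in a doublet $\mu_a$ of
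odd parameters. The main result of \cite{MR3} is their Jacobian in a general
gauge theory for functionally-dependent parameters, i.e., for the variations
of an even potential $\Lambda$ that contains no antifields. This Jacobian
reproduces any finite change of the gauge, and it was used to carry symmetry
breaking terms from one gauge to another. Two problems were left open in
\cite{MR3}: the Jacobian for arbitrary parameters, and the group properties
of the transformations.

For a single parameter, finite field-dependent transformations go back to
\cite{JM}. Their Jacobian was found in \cite{LL} for Yang--Mills theories
and in \cite{Resh,BLTfin} for general gauge theories. The calculation of
\cite{Resh} allows for a non-nilpotent generator, with the antifields kept
external. Larger closed superalgebras were considered in \cite{URM,Resh34},
and transformations defined by Lie equations in the $W$--$X$ formulation
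in \cite{BBL}.

On the first problem, Batalin, Bering, Lavrov and Tyutin \cite{BBLT}
obtained the Jacobian $\det(1+m)^{-1}$, where $m$ is the $2\times2$ matrix
of variations of $\mu_a$, for all antifield-independent parameters. They
also pointed out that the algebra of generators is open in the antifield
sector. A formula for antifield-dependent parameters was then given in
\cite{MR4}; see also Section~3 of \cite{MRrev}. It multiplies
$\det(1+m)^{-1}$ by a factor $1+O(\mu_1\mu_2)$. We shall see that it misses
a term of lower order and fails already for one free field. On the second
problem, the composition law is known for one parameter in the field sector
\cite{BLTfin}, and compositions for anticommuting generators were examined
in \cite{MRham}. We know of no treatment of the full field-antifield space.

The present work addresses the following problems:
\begin{enumerate}
\item calculation of the Jacobian for arbitrary parameters, with no
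assumption on the algebra of generators (Theorem~\ref{thJ});
\item determination of the group generated by the transformations, of its
composition law, and of the Jacobian on the whole group
(Theorem~\ref{thG});
\item proof that no redefinition of the generators on the antifields closes
their algebra (Theorem~\ref{thN});
\item study of the Lie superalgebra they generate in Yang--Mills theory
(Theorem~\ref{thF});
\item derivation of polynomial Ward identities and of a polynomial
compensation equation, and calculation of the holonomy of a closed sequence
of gauge changes (Proposition~\ref{prH}).
\end{enumerate}

Section~\ref{secJ} deals with the Jacobian. Section~\ref{secG} deals with
group properties, first in a general gauge theory and then in Yang--Mills
theory. Ward identities, gauge dependence and symmetry breaking are the
subject of Section~\ref{secW}. The Appendix contains a combinatorial step
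in the proof of Theorem~\ref{thF}.

We use the variables of \cite{MR3}, with $\varepsilon^{12}=1$, but write
$\mu_a$ for the parameters. Derivatives act from the left, except for
$S_{,A}$, which is a right derivative. Sections~\ref{secJ} and
\ref{secG1} are written for finitely many variables, as in a regularized
theory. Functions are smooth and complex-valued on a closed bounded box in
the even variables, and may contain constant Grassmann parameters. At least
one field is assumed to be even. In field theory the formulae are read in
condensed notation, with the usual assumption that boundary terms vanish.
Theorem~\ref{thF} concerns local vector fields and needs no regularization.

\section{Jacobian for an Open Algebra of Generators}\label{secJ}

The integration variables are
$\Gamma^p=(\phi^A,\phi^*_{Aa},\bar\phi_A,\pi^{Aa},\lambda^A)$. We call
$z=(\phi,\pi,\lambda)$ the field sector. Let $S(\phi,\phi^*,\bar\phi)$
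solve the Sp(2) generating equations \cite{BLT1}. The generators are the odd
vector fields
\begin{equation}\label{D}
\begin{gathered}
D^a\phi^A=(-1)^{\varepsilon_A+1}\pi^{Aa},\qquad
D^a\pi^{Ab}=(-1)^{\varepsilon_A}\varepsilon^{ab}\lambda^A,\qquad
D^a\lambda^A=0,\\
D^a\phi^*_{Ab}=\delta^a_bS_{,A},\qquad
D^a\bar\phi_A=\varepsilon^{ab}\phi^*_{Ab}.
\end{gathered}
\end{equation}
They are related to the right generators of \cite{MR3} by
$\mu_aD^aG=G\overleftarrow{s}{}^a\mu_a$. A superscript on $D$ is always an
Sp(2) index. The integrand in the gauge $F(\phi)$ is
\begin{equation}
\rho_F=d\Gamma\,e^{i\mathcal S_F/\hbar},\qquad
\mathcal S_F=\mathcal S+D^1D^2F,\qquad
\mathcal S=S+\phi^*_{Aa}\pi^{Aa}+\bar\phi_A\lambda^A .
\end{equation}
By the generating equations it is invariant \cite{BLT1,BBLT}: for every $G$
supported in the interior of the box,
\begin{equation}\label{inv}
\int\rho_F\,D^aG=0 .
\end{equation}
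The openness of the algebra is measured by the five vector fields
\begin{equation}\label{HK}
H^{ab}=\{D^a,D^b\},\qquad K^b=[D^2,H^{1b}]-[D^1,H^{2b}] .
\end{equation}
They annihilate all functions of $z$, and so does every multiple bracket of
the $D^a$.

For odd functions $\mu_a(\Gamma)$, the finite transformation of \cite{MR3}
is $\Gamma\to T_\mu\Gamma$, where
\begin{equation}\label{T}
T_\mu G=\left.e^{\theta_aD^a}G\right|_{\theta=\mu}
=G+\mu_aD^aG-\tfrac12\mu_a\mu_bD^aD^bG .
\end{equation}
Here $\theta_a$ are odd constants, and $T_\mu G=G(T_\mu\Gamma)$. We put
$m^b{}_a=D^b\mu_a$ and call $\mu$ \emph{regular} if the matrix $1+m$ is
invertible. In that case $T_\mu$ is invertible. This is shown in
Section~\ref{secG1} by an argument that does not use Jacobians.

For an invertible change of variables $T$ we define the Jacobian of the
integrand,
\begin{equation}\label{Jdef}
\mathcal J=\Sdet\|\partial_q(T\Gamma^p)\|\;
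e^{i(T\mathcal S_F-\mathcal S_F)/\hbar},\qquad
\int\rho_F\,G=\int\rho_F\,\mathcal J\;TG .
\end{equation}
The second relation is the change of variables formula \cite{Berezin}. It
gives the cocycle property
\begin{equation}\label{cocycle}
\mathcal J(TT')=\mathcal J(T)\;T\mathcal J(T') .
\end{equation}
The superdeterminant alone is $\mathcal J$ divided by the exponential in
(\ref{Jdef}). The inverse of that exponential is the constant-parameter
Jacobian of \cite{MR2}, evaluated at $\theta=\mu$.

\begin{theorem}\label{thJ}
Let $\mu_a(\Gamma)$ be arbitrary odd functions of all the variables.

(a) If $\mu$ is regular, the Jacobian of $T_\mu$ is
\begin{equation}\label{J}
\mathcal J_\mu=\det(1+\mathcal M)^{-1},\qquad
\mathcal M^b{}_a=D^b\mu_a+\tfrac12\,\mu_c\,H^{cb}\mu_a
+\tfrac16\,\mu_1\mu_2\,K^b\mu_a .
\end{equation}

(b) Whether or not $\mu$ is regular, $\int\rho_F\,T_\mu G=\int\rho_F\,P_\mu G$
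with
\begin{equation}\label{P}
P_\mu=1+D^a\mu_a+\tfrac12(D^2D^1-D^1D^2)(\mu_1\mu_2) .
\end{equation}
For regular $\mu$, the function $P_\mu$ is the Jacobian of $T_\mu^{-1}$, and
$T_\mu P_\mu=\det(1+\mathcal M)$.
\end{theorem}

\begin{proof}
We prove both parts in a more general form, which is needed later.

(a) Let $L^\alpha$ be finitely many vector fields of either parity that
satisfy (\ref{inv}). No relation among them is assumed. Let $t_\alpha$ be
formal constants and $c_\alpha(\Gamma)$ nilpotent functions, both with the
parity of $L^\alpha$. Put
\[
Y=t_\alpha L^\alpha,\qquad \check\Gamma^p(\Gamma,t)=e^Y\Gamma^p,\qquad
T\Gamma^p=\check\Gamma^p(\Gamma,c(\Gamma)).
\]
The derivative of the exponential is
\begin{equation}\label{Xi}
\frac{\partial}{\partial t_\beta}\,e^YG=\Xi^\beta e^YG,\qquad
\Xi^\beta=\int_0^1d\tau\,e^{\tau Y}L^\beta e^{-\tau Y}
=\sum_{n\ge0}\frac{(\ad Y)^nL^\beta}{(n+1)!}\,.
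\end{equation}
Each $\Xi^\beta=\Xi^{\beta r}\partial_r$ is a vector field in $\Gamma$ that
depends on $t$. The chain rule therefore gives
\[
\partial_q(T\Gamma^p)=
\Big[\big(\delta_q^r+(\partial_qc_\beta)\,\Xi^{\beta r}\big)\,
\partial_r\check\Gamma^p\Big]_{t=c}.
\]
The matrix $\partial_r\check\Gamma^p$ belongs to the transformation with
constant $t$. That transformation preserves $\rho_F$, since
$\int\rho_F\,e^YG=\int\rho_F\,G$. Hence its superdeterminant cancels the
exponential in (\ref{Jdef}). What remains is $\Sdet(1+BC)$, with
$B_{q\beta}=\partial_qc_\beta$ and $C^{\beta r}=\Xi^{\beta r}$. The two block
triangular factorizations of the even supermatrix
$\left(\begin{smallmatrix}1&-B\\C&1\end{smallmatrix}\right)$ show that
$\Sdet(1+BC)=\Sdet(1+CB)$. Thus, whenever the last matrix is invertible,
\begin{equation}\label{Jgen}
\mathcal J=\Sdet\big\|\delta^\beta_\alpha+\Xi^\beta c_\alpha\big\|_{t=c}\,.
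\end{equation}
Now take $L^a=D^a$, $t=\theta$ and $c=\mu$. Both indices are odd, so
$\Sdet$ is the inverse of the determinant. Moreover,
\[
[Y,D^b]=\theta_cH^{cb},\qquad
[Y,[Y,D^b]]=\theta_c\theta_d[D^d,H^{cb}]=\theta_1\theta_2K^b ,
\]
and the higher commutators vanish. This proves (\ref{J}).

(b) For $u$ of parity $\varepsilon$, Eq.~(\ref{inv}) implies
$\int\rho_F\,uD^aG=-(-1)^\varepsilon\int\rho_F\,(D^au)G$. Applying this
repeatedly to an even operator
$T=\sum_nh_{a_1\dots a_n}D^{a_1}\cdots D^{a_n}$, we obtain
\begin{equation}\label{Pgen}
\int\rho_F\,TG=\int\rho_F\,PG,\qquad
P=\sum_n(-1)^{n(n-1)/2}D^{a_n}\cdots D^{a_1}h_{a_1\dots a_n}.
\end{equation}
For (\ref{T}) this is (\ref{P}). If $T$ is an invertible change of
variables, Eq.~(\ref{Jdef}) for $T^{-1}$ gives
$\int\rho_F\,TG=\int\rho_F\,\mathcal J(T^{-1})\,G$. Hence
$P=\mathcal J(T^{-1})$, and (\ref{cocycle}) yields
\begin{equation}\label{JP}
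\mathcal J(T)\;TP=1 .
\end{equation}
\end{proof}

The splitting of the Jacobi matrix into a constant-parameter factor and a
factor of finite rank was used in Section~5 of \cite{BBLT}, where the second
factor was evaluated for parameters in the field sector.
Equation~(\ref{Xi}) is what extends it to the open algebra. Part (b) is an
odd counterpart of the Lagrange--Good inversion formula \cite{Good}. Neither
(\ref{Jgen}) nor (\ref{Pgen}) depends on the number of generators.

If $\mu_a=\mu_a(z)$, then $\mathcal M=m$, which is the result of
\cite{BBLT}. If, in addition,
\begin{equation}\label{dep}
\mu_1=D^2\Lambda,\qquad\mu_2=-D^1\Lambda,\qquad\Lambda=\Lambda(z),
\end{equation}
then $m^b{}_a=f\delta^b_a$ with $f=D^1D^2\Lambda$, and
$\mathcal J=(1+f)^{-2}$. This is the result of \cite{MR3}.

The term $\frac12\mu_cH^{cb}\mu_a$ is absent from \cite{MR4,MRrev}. A direct
calculation confirms that it is needed. Take one even field, with
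$S=\frac12k\phi^2$, and let $\mu_1=\phi^*_1$, $\mu_2=0$, in a region where
$1+k\phi\neq0$. The action is invariant, and the transformation is
\[
\phi\to\phi-\phi^*_1\pi^1,\quad
\phi^*_1\to\phi^*_1(1+k\phi),\quad
\pi^2\to\pi^2+\phi^*_1\lambda,\quad
\bar\phi\to\bar\phi+\phi^*_1\phi^*_2 ,
\]
with $\pi^1,\lambda,\phi^*_2$ unchanged. The Jacobi matrix is block
triangular, and only the $(\phi,\phi^*_1)$ block contributes:
\begin{equation}
\mathcal J=\Sdet\begin{pmatrix}1&k\phi^*_1\\-\pi^1&1+k\phi\end{pmatrix}
=\frac1{1+k\phi-k\phi^*_1\pi^1}\,.
\end{equation}
This agrees with (\ref{J}), and also with part (b), since $P_\mu=1+k\phi$.
As $\mu_1\mu_2=0$, the formula of \cite{MR4,MRrev} gives $(1+k\phi)^{-1}$
instead.

\section{Group Properties}\label{secG}

\subsection{General Gauge Theory}\label{secG1}

Let $\mathfrak F=\bigoplus_{r\ge1}\mathfrak F_r$ be the free Lie
superalgebra on two odd symbols $d^1,d^2$, contained in the free associative
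algebra $\mathbb C\langle d^1,d^2\rangle$. We allow functions of $\Gamma$ as
coefficients. The symbols supercommute with these functions and do not
differentiate them.

The elements $\mu\cdot d=\mu_ad^a$, with odd $\mu_a$, generate a Lie algebra
$\mathfrak n=\bigoplus_r\mathfrak n_r$. Here $\mathfrak n_r$ is spanned by
the elements of $\mathfrak F_r$ multiplied by products of $r$ odd functions.
The ideal $I$ generated by the odd functions is nilpotent. Hence
$\mathfrak n$ is nilpotent, and $\mathcal N=\exp\mathfrak n$ is a group. For
$h\in\mathcal N$ we write
\[
h=\sum_nh_{a_1\dots a_n}d^{a_1}\cdots d^{a_n},\qquad
T_h=\sum_nh_{a_1\dots a_n}D^{a_1}\cdots D^{a_n}.
\]
In particular, $T_h=T_\mu$ for $h=e^{\mu\cdot d}$. We call $\mu_a=h_a$ the
\emph{linear part} of $h$, and call $h$ regular if its linear part is
regular.

Choose a homogeneous basis $\ell^\alpha$ of $\mathfrak F$, and let
$L^\alpha$ be the corresponding brackets of the $D^a$. They satisfy
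(\ref{inv}). If $h=\exp(c_\alpha\ell^\alpha)$, then $T_h$ is a change of
variables of the type considered in the proof of Theorem~\ref{thJ}.

\begin{theorem}\label{thG}
(a) For $h,k\in\mathcal N$,
\begin{equation}\label{comp}
T_hT_k=T_{h\,T_h(k)}\,,
\end{equation}
where $T_h(k)$ is obtained by applying $T_h$ to the coefficients of $k$.

(b) Every regular $T_\mu$ is invertible. The group $\mathcal G$ that these
transformations generate consists precisely of the $T_h$ with regular
$h\in\mathcal N$. The Jacobian of $T_h$ is (\ref{Jgen}), and the Jacobian of
its inverse is the polynomial $P_h$ in (\ref{Pgen}).

(c) The same holds if all coefficients are restricted to functions of $z$.
For the resulting group $\mathcal G_0$ there is an exact sequence
\[
1\to\mathcal V\to\mathcal G_0\to\overline{\mathcal G}_0\to1 .
\]
The group $\overline{\mathcal G}_0$ consists of the regular doublets
$\mu(z)$, with the product $\mu*\nu=\mu+T_\mu\nu$. The kernel $\mathcal V$
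consists of the $T_h$ with zero linear part, and it moves only the
antifields. On $\mathcal G_0$ the Jacobian is $\det(1+m)^{-1}$.
\end{theorem}

\begin{proof}
(a) Denote by $D^w$ a product of generators. Since $T_h$ is an algebra
homomorphism,
\[
T_h\Big(\sum_wk_wD^wG\Big)=\sum_{v,w}T_h(k_w)\,h_v\,D^vD^wG .
\]
The element $h$ is even and commutes with functions, so this is
(\ref{comp}).

(b) Let $\mu,\nu$ be the linear parts of $h,k$, and put
$n^b{}_a=D^b\nu_a$. The linear part of $h\,T_h(k)$ is $\mu+T_h\nu$. We have
$T_h\nu_a=\nu_a+\mu_cD^c\nu_a$ modulo $I^2$, and $D^bI^2\subset I$.
Therefore
\begin{equation}\label{mult}
1+D(\mu+T_h\nu)=(1+m)(1+n)\pmod I .
\end{equation}
Thus, if two of the elements $h$, $k$, $h\,T_h(k)$ are regular, so is the
third.

For regular $\mu$, regarded as a row vector, define
\begin{equation}\label{inverse}
\nu=-\left(\mu-\frac{\mu_b\mu_c\,D^bD^c\mu}{2\det(1+m)}\right)(1+m)^{-1}.
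\end{equation}
Any product of three $\mu$'s vanishes, so
$\nu_b\nu_c=\mu_b\mu_c/\det(1+m)$. Substitution in (\ref{T}) gives
$\nu+T_\nu\mu=0$, and then (\ref{comp}) gives $T_\nu T_\mu=1$. By
(\ref{mult}), $\nu$ is regular, so $T_\nu$ also has a left inverse. Hence
$T_\mu^{-1}=T_\nu$. It follows that every element of $\mathcal G$ is a $T_h$
with regular $h$.

For the converse, note first that every element of $\mathcal N$ is a finite
product of factors $e^{\nu\cdot d}$. Indeed, an $r$-fold group commutator of
such factors is the exponential of the corresponding bracket, up to terms of
higher degree. These brackets span $\mathfrak n_r$. A given element can thus
be matched degree by degree, and the process stops because $\mathfrak n$ is
nilpotent.

Let $h$ be regular with linear part $\mu$. By (\ref{comp}) we have
$T_h=T_\mu T_k$, where $k=T_\mu^{-1}(e^{-\mu\cdot d}h)$ has zero linear
part. Write $k=e^{Y_2}e^{Y_3}\cdots$ with $Y_r\in\mathfrak n_r$, and
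decompose each factor:
\[
e^{Y_r}=e^{\nu_1\cdot d}\cdots e^{\nu_q\cdot d},\qquad
\nu_1+\dots+\nu_q=0 ,
\]
where the subscripts now number the doublets. Rescaling $d\to d/p$, with $p$
a positive integer, gives
\[
e^{Y_r}=\big(e^{\nu_1\cdot d/p}\cdots e^{\nu_q\cdot d/p}\big)^{p^r}.
\]
Every partial product on the right has a linear part
$(\nu_1+\dots+\nu_j)/p$. All of these are regular for large $p$, since
smooth functions on the box are bounded.

We have thus written $k$ as a product of factors $e^{\sigma_j\cdot d}$ whose
partial products $k_j$ are all regular. Suppose that
$T_{k_{j-1}}\in\mathcal G$. Then (\ref{comp}) gives
$T_{k_j}=T_{k_{j-1}}T_{\sigma'}$ with $\sigma'=T_{k_{j-1}}^{-1}\sigma_j$,
and $\sigma'$ is regular by (\ref{mult}). By induction $T_k\in\mathcal G$,
and so $T_h\in\mathcal G$.

The coefficients $c_\alpha$ of degree at least two lie in $I^2$. Modulo $I$,
the matrix in (\ref{Jgen}) is therefore block triangular, with diagonal
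blocks $1+m$ and $1$. It is invertible, and (\ref{Jgen}), (\ref{Pgen})
apply.

(c) The $D^a$ preserve the functions of $z$, so the above argument holds for
such coefficients. All brackets of degree at least two annihilate these
functions. Hence $T_h$ acts on $z$ as $T_\mu$, where $\mu$ is the linear
part. This action determines $\mu$, because for an even field $\phi^A$
\begin{equation}\label{detect}
T_\mu\pi^{Ab}=\pi^{Ab}+\mu_a\varepsilon^{ab}\lambda^A .
\end{equation}
This gives the exact sequence. In (\ref{Jgen}) we have $\Xi^\beta c_\alpha=0$
for $\beta$ of degree at least two, and $\Xi^bc_\alpha=D^bc_\alpha$ for
degree one. The matrix is exactly block triangular, and
$\mathcal J=\det(1+m)^{-1}$.
\end{proof}

For two transformations the law (\ref{comp}) is fully explicit. With
$X=\mu\cdot d$ and $Y=(T_\mu\nu)\cdot d$ we have $T_\mu T_\nu=T_h$, where
\begin{equation}\label{BCH}
\ln h=X+Y+\tfrac12[X,Y]+\tfrac1{12}[X-Y,[X,Y]]-\tfrac1{24}[Y,[X,[X,Y]]] .
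\end{equation}
The Baker--Campbell--Hausdorff series stops here, since every later term
contains $X$ or $Y$ at least three times.

One may ask whether the brackets in (\ref{BCH}) come from a poor choice of
generators. The action (\ref{D}) on $z$ is what makes the gauge-fixing term
invariant for every $F$. The action on the antifields, however, can be
modified by transformations that vanish on the equations of motion. No such
modification makes even one generator nilpotent.

\begin{theorem}\label{thN}
Set $\hbar=0$ in $S$. Assume that $S-S_0(A)$ consists of terms that contain
at least one antifield and at least one of the fields $\phi$ other than the
classical fields $A^i$, as it does in Yang--Mills theory. Assume that $S_0$
has a stationary point $A_0$ with $v^iv^jS_{0,ij}(A_0)\neq0$ for some vector
$v$ along the even classical fields. Then no odd vector field $Q$ satisfies
\[
Qz=D^1z,\qquad Q\mathcal S=0,\qquad QQ=0 .
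\]
\end{theorem}

\begin{proof}
Suppose that $Q$ exists. Let $O$ be the point where $A=A_0$ and all other
variables vanish. It is a stationary point of $\mathcal S$. The components
of $Q$ along $z$ vanish at $O$, by (\ref{D}). Differentiating
$Q\mathcal S=0$ at $O$ with respect to $\pi^{Aa}$ and $\lambda^A$ shows that
the components along $\phi^*_{Aa}$ and $\bar\phi_A$ vanish there too.

Put $\iota=v^i\partial/\partial\pi^{i1}$ and $\ell=\{\iota,Q\}$. Since
$QQ=0$, we have $[\ell,Q]=0$. Consequently
\[
\ell\mathcal S=Q\iota\mathcal S,\qquad
\ell\ell\mathcal S=Q\ell\iota\mathcal S ,
\]
and the last expression vanishes at $O$.

On the other hand, $\ell\ell\mathcal S$ at a stationary point is the Hessian
of $\mathcal S$ evaluated on $\ell(O)$. By (\ref{D}), $\ell A^i=-v^i$, and
$\ell$ annihilates the other variables $z$. So $\ell(O)$ is tangent to the
subspace on which only $A$ and the antifields are nonzero. On that subspace
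$\mathcal S=S_0(A)$. The Hessian therefore equals $v^iv^jS_{0,ij}(A_0)\neq0$,
a contradiction.
\end{proof}

The theorem also excludes nilpotent generators that are power series in
$\hbar$, act on $z$ as $D^1$ and preserve $\rho_F$: their classical limit
would be such a $Q$. In particular, $H^{11}\neq0$.

It follows that the $T_\mu$ do not form a group. Take constant doublets
$(\theta,0)$ and $(\theta',0)$. The product of the two transformations is
$1+(\theta+\theta')D^1-\frac12\theta\theta'H^{11}$. If it were a $T_\mu$,
then (\ref{detect}) would force $\mu=(\theta+\theta',0)$, and so $H^{11}=0$.

\subsection{Yang--Mills Theory}\label{secG2}

Theorem~\ref{thG} uses the free superalgebra $\mathfrak F$. We now show that
no smaller algebra serves for all gauge theories. Let $\mathfrak L$ be the
Lie superalgebra generated by $D^1,D^2$, which is the image of
$\mathfrak F$.

In pure Yang--Mills theory $\phi^A=(A,B,C^a)$, and
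$S=S_0+\phi^*_{Aa}X^{Aa}+\bar\phi_AY^A$ \cite{BLT1,MR3}. The only components
of $X$ and $Y$ that depend on $A$ are those that multiply the antifields of
$A$:
\begin{equation}\label{XY}
X^{ma}=(\nabla C^a)^m,\qquad
Y^m=(\nabla B)^m+\tfrac12f^{mnl}C^{la}(\nabla C^b)^n\varepsilon_{ba}.
\end{equation}
Here $\nabla^{mn}=\delta^{mn}\partial+f^{mln}A^l$, and the Lorentz index is
suppressed.

\begin{theorem}\label{thF}
For every non-Abelian compact gauge algebra, $\mathfrak L$ is
infinite-dimensional. For $su(n)$, the map $\mathfrak F\to\mathfrak L$ is
injective on $\mathfrak F_1\oplus\dots\oplus\mathfrak F_{2n-3}$. In
particular, no nontrivial Lie relation between $D^1$ and $D^2$ holds in all
gauge theories.
\end{theorem}

\begin{proof}
The fields $A$, $B$ and their partners $\pi,\lambda$ generate an ideal
preserved by the $D^a$, so we may set them to zero. Fix a space-time point
and a Lorentz index. Let $w_a$ and $\bar w$ be the antifields of $A$,
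regarded as colour row vectors. From now on $\pi^{ca},\lambda^c$ denote the
partners of $C^c$. For a colour vector $x$ put $\hat x^m{}_l=f^{mln}x^n$, so
that $\hat x=-\ad x$. Equations (\ref{D}) and (\ref{XY}) become
\begin{equation}
\begin{gathered}
D^aw_b=\delta^a_b\sigma,\qquad D^a\bar w=\varepsilon^{ab}w_b,\qquad
\sigma=w_c\hat C^c+\bar w\,O(C^2),\\
D^aC^c=\pi^{ca},\qquad D^a\pi^{cb}=-\varepsilon^{ab}\lambda^c,\qquad
D^a\lambda^c=0 .
\end{gathered}
\end{equation}
The $D^a$ thus act on expressions linear in $w,\bar w$ with polynomial
coefficients in $C,\pi,\lambda$. By the \emph{order} of a term we mean its
degree in $C,\pi,\lambda$. The $D^a$ never lower it.

Let $\simeq$ denote equality up to terms of order two. Since $w_c$ is odd,
\[
D^a\sigma\simeq-w_c\hat\pi^{ca},\qquad
D^bD^a\sigma\simeq\varepsilon^{ab}w_c\hat\lambda^c,\qquad
H^{ab}\sigma\simeq0 .
\]
It follows that
\[
H^{ab}w_c=\delta^b_cD^a\sigma+\delta^a_cD^b\sigma,\qquad
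[D^e,H^{ab}]w_c\simeq
(\delta^b_c\varepsilon^{ae}+\delta^a_c\varepsilon^{be})\,w_d\hat\lambda^d .
\]
For each of the five operators $Z=H^{ab},K^b$ we thus have
$Zw_c\simeq w_dR(Z)^d{}_c$, where
\begin{equation}\label{R}
R(H^{ab})^d{}_c=-\delta^b_c\hat\pi^{da}-\delta^a_c\hat\pi^{db},\qquad
R(K^b)^d{}_c=3\,\delta^b_c\hat\lambda^d .
\end{equation}
Furthermore, $H^{ab}\bar w=0$, and $K^b\bar w$ has order at least one. All
five operators annihilate $C,\pi,\lambda$. Each therefore raises the order
by at least one, and
\begin{equation}\label{word}
Z_1\cdots Z_l\,w=w\,R(Z_1)\cdots R(Z_l)+(\text{terms of order}>l).
\end{equation}

To prove the first statement, evaluate (\ref{R}) at
$\pi^{da}=\varepsilon^{da}t$ with a non-central element $t$. The matrix
$\hat t$ is real, antisymmetric and nonzero, so it is not nilpotent. We find
\[
R(H^{12})=\mathrm{diag}(-1,1)\otimes\hat t,\qquad
R(H^{11})=2e_{21}\otimes\hat t ,
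\]
where $e_{21}$ is a $2\times2$ matrix unit. By (\ref{word}), the operator
$(\ad H^{12})^rH^{11}$ has the leading matrix
$2^{r+1}e_{21}\otimes\hat t^{\,r+1}\neq0$, of order $r+1$. These orders are
distinct, so the operators with $r=0,1,2,\dots$ are linearly independent.

For $su(n)$, the Appendix shows that the words of length at most $n-2$ in
the five operators are linearly independent. Consider the same words in
$\mathbb C\langle d^1,d^2\rangle$, with $D^a$ replaced by $d^a$ in
(\ref{HK}). They are linearly independent for all lengths, because a
relation among them would hold for the operators for every $n$. Three of the
letters have degree two and two have degree three. The span of the words
thus has the Hilbert series $(1-3u^2-2u^3)^{-1}$.

This span lies in the enveloping algebra of
$\mathfrak F'=\bigoplus_{r\ge2}\mathfrak F_r$. By the
Poincar\'e--Birkhoff--Witt theorem \cite{Scheunert}, we have
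$\mathbb C\langle d^1,d^2\rangle\cong U(\mathfrak F')\otimes\bigwedge\mathfrak F_1$
as graded spaces. The Hilbert series of $U(\mathfrak F')$ is therefore
\[
\frac1{(1-2u)(1+u)^2}=\frac1{1-3u^2-2u^3}\,.
\]
Hence the words form a basis of $U(\mathfrak F')$. Every element of
$\mathfrak F_r$ with $r\geq2$ is then a combination of words of length at
most $r/2$.

Finally, let an element of degree at most $2n-3$ act as zero. Its action on
$z$ shows that its component in $\mathfrak F_1$ vanishes. The remainder is a
combination of words of length at most $n-2$, so it vanishes as well.
\end{proof}

The two-parameter supergroup of constant transformations noted in \cite{MR3}
is thus a property of the field sector. On the full space of variables of
non-Abelian Yang--Mills theory, the $D^a$ do not belong to any
finite-dimensional Lie superalgebra of vector fields.

\section{Ward Identities, Gauge Dependence and Symmetry Breaking}\label{secW}

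Let $M(\Gamma)$ be a symmetry breaking term, possibly zero, and put
\[
Z_{M,F}(J)=\int\rho_F\,\exp\Big\{\frac i\hbar(J_A\phi^A+M)\Big\}.
\]
Equation (\ref{Pgen}) gives the Ward identity
\begin{equation}\label{WI}
\int\rho_F\,\exp\Big\{\frac i\hbar T_h(J_A\phi^A+M)\Big\}
=\int\rho_F\,P_h\exp\Big\{\frac i\hbar(J_A\phi^A+M)\Big\}.
\end{equation}
It holds for every $h\in\mathcal N$. Unlike the modified Ward identities of
\cite{MR3,BBLT}, it has no denominator, so it remains valid for parameters
that are not regular.

For a change of the gauge $\Delta F$, define
\[
\varphi=-\frac{i}{2\hbar}\Delta F,\qquad y=D^1D^2\varphi,\qquad
\rho_{F+\Delta F}=e^{-2y}\rho_F .
\]
An element $T_h\in\mathcal G$ produces this change if and only if
$\mathcal J_h=e^{-2y}$. Since $D^ay=0$, we have $T_hy=y$. By (\ref{JP}), the
condition is equivalent to $P_h=e^{2y}$. For a single transformation with
arbitrary regular $\mu_a(\Gamma)$, the compensation equation is therefore
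quadratic:
\begin{equation}\label{CE}
D^a\mu_a+\tfrac12(D^2D^1-D^1D^2)(\mu_1\mu_2)=e^{2y}-1 .
\end{equation}
For any solution, the left-hand side of (\ref{WI}) equals
$Z_{M,F-\Delta F}(J)$.

The solution of \cite{MR3} is (\ref{dep}) with
\begin{equation}\label{sol}
\Lambda=\varphi\,\frac{e^y-1}{y}\,.
\end{equation}
By (\ref{cocycle}), the solutions in $\mathcal G$ form a coset of the
subgroup with unit Jacobian. That subgroup contains $\mathcal V$. It also
contains nontrivial field-sector transformations, examples of which were
given in \cite{MR4}.

Denote by $T[\Lambda]$ the transformation with parameters (\ref{dep}). In
\cite{MR3} the breaking term in a new gauge is defined by
$M_{F+\Delta F}=T[\Lambda]M_F$, with $\Lambda$ given by (\ref{sol}). This
keeps $Z_{M,F}(0)$ fixed. The group law shows, however, that the rule does
not assign a single breaking term to each gauge.

\begin{proposition}\label{prH}
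Let $M=M(z)$. Transfer $M$ by the above rule around the triangle
$F\to F+F_1\to F+F_1+F_2\to F$. The result is $T[\Theta]M$, where
\begin{equation}\label{hol}
\Theta=(y_1\varphi_2-y_2\varphi_1)\int_0^1du\int_0^udv\;e^{uy_1+vy_2},
\end{equation}
and $\varphi_j,y_j$ correspond to $\Delta F=F_j$.
\end{proposition}

\begin{proof}
For the parameters (\ref{dep}) we have $D^b\mu_a=f\delta^b_a$ and $D^af=0$.
Hence $\mu'*\mu=\mu+(1+f)\mu'$. On functions of $z$,
Theorem~\ref{thG}(c) gives
\[
T[\Lambda']\,T[\Lambda]=T\big[\Lambda+(1+f)\Lambda'\big],\qquad
f=D^1D^2\Lambda ,
\]
which is the Sp(2) analogue of the law in \cite{BLTfin}. For (\ref{sol}) we
have $1+f=e^y$. Put $y_{12}=y_1+y_2$, and denote by $e[\dots]$ the divided
differences of the exponential function. The three steps combine into
\[
\Theta=\varphi_1\,e[0,y_1]+\varphi_2\,e[y_1,y_{12}]
-(\varphi_1+\varphi_2)\,e[0,y_{12}] .
\]
By the definition of divided differences,
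\[
e[0,y_1]-e[0,y_{12}]=-y_2\,e[0,y_1,y_{12}],\qquad
e[y_1,y_{12}]-e[0,y_{12}]=y_1\,e[0,y_1,y_{12}] .
\]
The double integral in (\ref{hol}) equals $e[0,y_1,y_{12}]$.
\end{proof}

Since $D^1D^2\Theta=0$, the holonomy has unit Jacobian. It is trivial when
$F_2$ is a constant multiple of $F_1$, so the one-parameter family of
$R_\xi$-like gauges in \cite{MR3} is not affected.

It is nontrivial as soon as two gauge parameters vary. In Yang--Mills theory
take $F_1\propto\int A^2$, $F_2\propto\int\varepsilon_{ab}C^aC^b$, and the
mass term $M=\varphi_1$. To lowest order in the strengths of $F_1,F_2$,
\[
T[\Theta]M-M=y_2\,D^1\varphi_1\,D^2\varphi_1
+\tfrac12y_1\big(D^2\varphi_2\,D^1\varphi_1-D^1\varphi_2\,D^2\varphi_1\big).
\]
Integration over the antifields replaces $\pi,\lambda$ by $-X,-Y$. Choose
$B$ with support disjoint from those of $A$ and $C^a$. At second order in
the ghosts only the first term then survives. It is a nonzero multiple of
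\[
\int B^2\int A\cdot\partial C^1\int A\cdot\partial C^2 .
\]
A regulator or a horizon functional transferred by this rule must therefore
be specified together with the sequence of gauges used.

\section{Conclusion}

We have calculated the Jacobian (\ref{J}) of a finite BRST-antiBRST
transformation with arbitrary parameters in a general gauge theory. It
reduces to the results of \cite{MR3,BBLT} for antifield-independent
parameters, and it corrects that of \cite{MR4} for antifield-dependent ones.
The Jacobian (\ref{P}) of the inverse transformation is polynomial. This
gives the Ward identity (\ref{WI}) and the quadratic compensation equation
(\ref{CE}).

We have determined the group generated by these transformations, with its
composition law (\ref{comp}) and the Jacobian of each element. The group is
larger than the original set of transformations. Under the hypotheses of
Theorem~\ref{thN}, no redefinition of the generators on the antifields makes
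them anticommute. Yang--Mills theories already show that the generators obey
no universal Lie relation. The composition law also yields the holonomy
(\ref{hol}) of the rule that transfers breaking terms between gauges.

As in \cite{MR3}, the statements about path integrals concern
non-renormalized functionals. We have not determined the relations of degree
higher than $2n-3$ that may hold in $\mathfrak L$ for a fixed group $SU(n)$,
nor listed all antifield-dependent solutions of (\ref{CE}).

\appendix
\section*{Appendix}
\section{Linear Independence of Words in $H^{ab}$ and $K^b$}

Let the gauge algebra be $su(n)$, and let $1\le l\le n-2$.

First, we show that the monomials $\hat x_1\cdots\hat x_l$, with each $x_j$
one of the six variables $\pi^{da},\lambda^d$, are linearly independent as
matrix-valued polynomials. A polynomial identity on $su(n)$ extends to
$sl(n,\mathbb C)$, so we may use the matrix units $E_{jk}$. Following the
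standard staircase argument for matrix identities, substitute
\[
x=\sum_{j=1}^lt_j(x)\,E_{j,j+1}
\]
for each of the six variables. The $t_j(x)$ are independent variables with
the parity of $x$. For $j\le l$ and $k\le l+1<n$ we have
$[E_{j,j+1},E_{kn}]=\delta_{j+1,k}E_{jn}$. Therefore
\[
\hat x_1\cdots\hat x_l\,E_{l+1,n}=(-1)^l\,t_1(x_1)\cdots t_l(x_l)\,E_{1n}.
\]
Different monomials give different products of the variables $t_j(x)$, which
proves their independence.

Second, consider a word $Z_1\cdots Z_l$ and the entry
\[
\big(R(Z_1)\cdots R(Z_l)\big)^{c_0}{}_{c_l}
=\sum_{c_1,\dots,c_{l-1}}R(Z_1)^{c_0}{}_{c_1}\cdots R(Z_l)^{c_{l-1}}{}_{c_l}.
\]
By (\ref{R}), the $j$-th factor of each monomial in this sum is one of the
following:
\begin{itemize}
\item $\hat\pi^{c_{j-1}e}$, with coefficient $-1$ or $-2$, in which case
$Z_j=H^{ec_j}$;
\item $\hat\lambda^{c_{j-1}}$, with coefficient $3$, in which case
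$Z_j=K^{c_j}$.
\end{itemize}
A monomial thus records the indices $c_0,\dots,c_{l-1}$. Together with
$c_l$, it determines the word. No cancellation can occur within one word or
between different words. Every word produces at least one monomial: choose
$c_j$ among the indices of $Z_j$. Hence the matrices $R(Z_1)\cdots R(Z_l)$
of different words of length $l$ are linearly independent.

Finally, suppose that there is a nontrivial linear relation among words of
length at most $n-2$. Let $l$ be the smallest length that occurs in it.
Apply the relation to $w$ and keep the terms of order $l$. By (\ref{word})
this gives a nontrivial relation among the matrices just considered, which
is impossible.

\end{document}
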